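\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rems}[theo]{Remarks}

\newcommand{\ko}{\mathcal O}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\ki}{\mathcal I}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Quasi locally free sheaves]
{A short proof of the structure theorem for sheaves on multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C=C_1\subset\cdots\subset C_n$ be a primitive multiple curve.
J.-M.~Dr\'ezet proved that a coherent sheaf on $C_n$ is locally a direct sum
of sheaves $\ko_{C_i}$ exactly where the quotients of its first canonical
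filtration are locally free on $C$, and hence on a dense open set. We give a
proof by a single exchange argument: any family of generators for which the
sum of the nilpotency orders is minimal yields the decomposition. The argument
applies to every local ring with a given nilpotent element.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\em primitive multiple curve}, in the sense of C.~B\u anic\u a and
O.~Forster \cite{ba_fo}, is a Cohen--Macaulay thickening of a smooth curve
which lies locally on a smooth surface. The foundations of the theory of
coherent sheaves on these curves are due to J.-M.~Dr\'ezet \cite{dr1}. The
central objects are the {\em quasi locally free} sheaves. Their families and
moduli are investigated further in \cite{dr2} and \cite{sa_vi}, and their
higher dimensional analogues in \cite{dr3} and \cite{dr4}.

The aim of this note is to simplify the proof of the main structure theorem of
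\cite{dr1}, which characterizes these sheaves and shows that every coherent
sheaf is generically one of them.

\subsection{The structure theorem}

Let $C_n$ be a primitive multiple curve of multiplicity $n$, with reduced
curve $C$, and let $\ki_C$ be the ideal sheaf of $C$. Put
$\ko_i=\ko_{C_n}/\ki_C^i$. For a coherent sheaf $\ke$ on $C_n$ put
\[
G_i(\ke)=\ki_C^i\ke/\ki_C^{i+1}\ke ,\qquad
\Gr(\ke)=\bigoplus_{i=0}^{n-1}G_i(\ke) .
\]
These are coherent sheaves on $C$. The same notation is used for modules over
the local ring $\ko_{n,P}$ of a closed point $P$. Such a module is {\em quasi
free of type $(m_1,\ldots,m_n)$} if it is isomorphic to
$\bigoplus_{i=1}^n\ko_{i,P}^{\oplus m_i}$. The sheaf $\ke$ is {\em quasi
locally free at $P$}, of this type, if it is isomorphic to
$\bigoplus_{i=1}^n\ko_i^{\oplus m_i}$ on a neighbourhood of $P$. It is {\em
quasi locally free} if it is so at every point.

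In \ref{sheaves} we prove the two parts of Dr\'ezet's theorem (\cite{dr1},
5.1.3, 5.1.4 and 5.1.6).

\begin{theoA}
A finitely generated $\ko_{n,P}$-module $M$ is quasi free if and only if
$\Gr(M)$ is free over $\ko_{C,P}$. A coherent sheaf $\ke$ on $C_n$ is quasi
locally free if and only if each $G_i(\ke)$ is a vector bundle on $C$.
\end{theoA}

\begin{theoB}
For any coherent sheaf on $C_n$, the points where it is quasi locally free
form a nonempty open set.
\end{theoB}

\subsection{Earlier proofs and the present one}

{\bf The proof by extensions --}
In \cite{dr1} Theorem A is proved by induction on $n$. If $z$ is a local
equation of $C$, then $zM$ is quasi free by induction, and $M$ is an extension
of $M/zM$ by $zM$. This extension is represented by a morphism, using the
periodic free resolution of $\ko_{C,P}$. The morphism is shown to be
surjective and is put in normal form, and the extensions given by its blocks
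are then identified. For the version in \cite{dr3}, 3.3.1, the reader is
referred to the same proof. We know of no other written proof of the
criterion.

\medskip

{\bf The proof by minimal generators --}
We choose generators $e_j$ of $M$, with $z^{k_j}e_j=0$, so that $\sum k_j$ is
as small as possible. A relation in one of the free modules $G_i(M)$ would
allow us to lower some $k_j$. So there is no such relation, and
$M\simeq\bigoplus_j\ko_{k_j,P}$. The details are in \ref{modules}. There is
no induction on $n$, no resolution or extension class, and no normal form or
adapted basis to construct. The only tool is Nakayama's lemma. In particular
we do not use the classification of modules over a principal ideal domain.
(Applied at the generic point, that classification gives generic quasi local
freeness, but not Theorem A.)

The idea of choosing generators with extremal orders is classical. It is used
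by R.~Rado \cite{ra} and E.~Schenkman \cite{sc} to prove the basis theorem for
finitely generated abelian groups. Correcting a generator so as to lower its
order is also a familiar step in proofs of the Jordan normal form. What we add
is the observation that freeness of the $G_i(M)$ makes such an argument work
over an arbitrary local ring.

\section{Preliminaries}

\subsection{Multiple curves}\label{curves}

(cf. \cite{ba_fo}, \cite{dr1}).
The curve $C$ is smooth and irreducible over $\mathbb C$. Near a closed point
$P$, the scheme $C_n$ lies on a smooth surface $S$ and
$\ko_{i,P}=\ko_{S,P}/(z^i)$ for $1\leq i\leq n$, where $z$ is an equation of
$C$. Since $z$ is not a zero divisor in $\ko_{S,P}$, we have, for
$1\leq k\leq n$,
\begin{equation}\label{gr}
G_i(\ko_{k,P})\simeq\ko_{C,P}\ \text{ if } i<k,\qquad
G_i(\ko_{k,P})=0\ \text{ if } i\geq k .
\end{equation}

\subsection{Two standard facts}

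All rings are commutative.

\begin{lem}\label{nak}
Let $g_1,\ldots,g_s$ generate a free module $G$ over a local ring $(B,\mm)$.
If they are not a basis, then one of them is a linear combination of the
others.
\end{lem}

\begin{proof}
The surjection $B^s\to G$ splits, so its kernel $K$ is the image of a
projector $\pi$ of $B^s$. If no $g_j$ is a combination of the others, no
relation has an invertible coefficient, that is, $K\subset\mm B^s$. Then
$K=\pi(K)\subset\mm K$, and $K=0$ by Nakayama's lemma.
\end{proof}

\begin{lem}\label{spread}
Let $\ke$, $\kf$ be coherent sheaves on a noetherian scheme. If
$\kf_P\simeq\ke_P$, then $\kf\simeq\ke$ on a neighbourhood of $P$.
\end{lem}

\begin{proof}
As $\kf$ is finitely presented, the isomorphism of stalks extends to a
morphism near $P$. The supports of its kernel and cokernel are closed and do
not contain $P$.
\end{proof}

\section{Quasi locally free sheaves}

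\subsection{Generators of minimal total order}\label{modules}

Let $A$ be a local ring, $z\in A$ an element with $z^n=0$, and $M$ a finitely
generated $A$-module. Put $G_i(M)=z^iM/z^{i+1}M$. The {\em order} of $e\in M$
is the least integer $k\geq0$ such that $z^ke=0$.

\begin{theo}\label{main}
Suppose that $G_i(M)$ is free over $A/(z)$ for $0\leq i<n$. Among all finite
families of nonzero elements generating $M$, choose one, $e_1,\ldots,e_r$,
whose orders $k_1,\ldots,k_r$ have the least sum. Then
\[
\phi:F=\bigoplus_{j=1}^rA/(z^{k_j})\longrightarrow M,\qquad
(a_j)\longmapsto\sum_j a_je_j ,
\]
is an isomorphism.
\end{theo}

\begin{proof}
Fix $i$ with $0\leq i<n$. The classes of the $z^ie_j$ with $k_j>i$ generate
$G_i(M)$. We claim that they are a basis. If not, Lemma \ref{nak} gives an
index $p$ with $k_p>i$ and a relation
\[
z^ie_p=\sum_{j\neq p}a_jz^ie_j+z^{i+1}u ,\qquad a_j\in A,\ u\in M .
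\]
Replace $e_p$ by
\[
e'_p=e_p-\sum_{j\neq p}a_je_j-zu ,
\]
or delete it if $e'_p=0$. The new family generates $M/zM$, hence also $M$,
since $z$ is nilpotent. But $z^ie'_p=0$ and $i<k_p$, so the sum of the orders
has decreased. This contradiction proves the claim.

Let $\varepsilon_1,\ldots,\varepsilon_r$ be the standard generators of $F$.
The $A/(z)$-module $G_i(F)$ is generated by the classes of the
$z^i\varepsilon_j$ with $k_j>i$, and $\phi$ sends this family to a basis of
$G_i(M)$. So $G_i(F)\to G_i(M)$ is injective, and
$\ker(\phi)\cap z^iF\subset z^{i+1}F$. This holds for $0\leq i<n$, whence
$\ker(\phi)\subset z^nF=0$. Finally $\phi$ is surjective because the $e_j$
generate $M$.
\end{proof}

\subsection{The criterion and the generic structure}\label{sheaves}

We return to the notation of \ref{curves}. The next two corollaries give
Theorem A.

\begin{coro}\label{crit}
A finitely generated $\ko_{n,P}$-module $M$ is quasi free if and only if
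$\Gr(M)$ is free over $\ko_{C,P}$. Its type is then unique, and is given by
\[
m_i=\rk G_{i-1}(M)-\rk G_i(M),\qquad 1\leq i\leq n .
\]
\end{coro}

\begin{proof}
If $\Gr(M)$ is free, so are its direct summands $G_i(M)$, the ring $\ko_{C,P}$
being local. Theorem \ref{main} with $A=\ko_{n,P}$ then gives
$M\simeq\bigoplus_j\ko_{k_j,P}$. Conversely, if $M$ is quasi free of type
$(m_1,\ldots,m_n)$, then by \eqref{gr} the module $G_i(M)$ is free of rank
$m_{i+1}+\cdots+m_n$.
\end{proof}

\begin{coro}\label{critsheaf}
For a coherent sheaf $\ke$ on $C_n$ and a closed point $P$, the following are
equivalent:
\begin{itemize}
\item[(i)] $\ke$ is quasi locally free at $P$;
\item[(ii)] $\ke_P$ is quasi free;
\item[(iii)] each $G_i(\ke)_P$ is free over $\ko_{C,P}$.
\end{itemize}
\end{coro}

\begin{proof}
Lemma \ref{spread} shows that (i) and (ii) are equivalent. Since
$G_i(\ke)_P=G_i(\ke_P)$, Corollary \ref{crit} shows that (ii) and (iii) are
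equivalent.
\end{proof}

The definition in \cite{dr1}, 5.1, asks that all stalks near $P$ be quasi free
of the same type. This follows from (i) and implies (ii), so it agrees with
ours. We can now prove Theorem B.

\begin{coro}\label{generic}
Let $\ke$ be a coherent sheaf on $C_n$. The points where $\ke$ is quasi
locally free form a nonempty open set, on which the type of $\ke$ is constant.
\end{coro}

\begin{proof}
Since $C$ is integral, the locus where the coherent sheaf $G_i(\ke)$ is
locally free is open and dense, and its rank there is constant. By Corollary
\ref{critsheaf} the set in question is the intersection of these $n$ loci. The
type is given by Corollary \ref{crit}.
\end{proof}

\begin{rems}
1 -- We never used that $C$ is projective or of dimension one. The same proofs
give Theorems A and B on the primitive multiple schemes of \cite{dr3}.

2 -- The ring must be assumed local in Theorem \ref{main}. Let
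$R=\mathbb R[a,b,c]/(a^2+b^2+c^2-1)$ and let $T$ be the kernel of
$(a,b,c):R^3\to R$. Then $T\oplus R\simeq R^3$, but $T$ is not free, because
every continuous vector field on the $2$-sphere has a zero (cf. \cite{sw}).
Take $A=R[z]/(z^2)$ and $M=T\oplus A$, with $zT=0$. Both $G_0(M)\simeq R^3$
and $G_1(M)\simeq R$ are free. However $\ker(z:M\to M)/zM\simeq T$, whereas
this quotient is free for a direct sum of copies of $R$ and $A$. So the
statement \cite{dr3}, 3.3.1, which is formulated for $R[z]/(z^n)$ with $R$ any
noetherian domain, needs a further hypothesis on $R$. By Theorem \ref{main} it
holds when $R$ is local, which is the case relevant to stalks of sheaves.
\end{rems}

\end{document}
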